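\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\SL}{SL}

\title[Amenability is not a profinite invariant]{An elementary proof that amenability is not a profinite invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kionke and Schesler found a finitely generated, residually finite, amenable group that embeds into uncountably many finitely generated, residually finite groups with non-abelian free subgroups, each time inducing an isomorphism of profinite completions. We give a short proof of their theorem by calculating with permutations. The amenable group is a version of B.~H.~Neumann's $2$-generator group. It is (locally finite)-by-cyclic, and the non-amenable groups arise from it by adjoining one copy of $\SL_3(\Z)$.
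\end{abstract}
\maketitle

\section{Introduction}

A proper subgroup $A$ of a residually finite group $G$ may be indistinguishable from $G$ by finite quotients, in the sense that the natural map $\widehat{A} \to \widehat{G}$ of profinite completions is an isomorphism. In response to a problem of Grothendieck \cite{Grothendieck}, finitely generated pairs of this kind were found by Platonov and Tavgen \cite{PT}, and finitely presented ones by Bridson and Grunewald \cite{BG}. Kionke and Schesler \cite[Theorem~1.1]{KS} proved that one amenable $6$-generator group $A$ forms such a pair with uncountably many $18$-generator groups $G$ that contain non-abelian free subgroups.

The purpose of this note is to prove their theorem by elementary means. The argument gives a slightly stronger statement (see Theorem~\ref{thm:precise} for the explicit groups).

\begin{theorem}\label{thm:main}
There exist a residually finite $2$-generator group $A$ and $2^{\aleph_0}$ pairwise non-isomorphic, residually finite $5$-generator groups $G_J$ containing $A$ such that
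\begin{enumerate}
\item every inclusion $A \to G_J$ induces an isomorphism $\widehat{A} \to \widehat{G_J}$,
\item $A$ is (locally finite)-by-cyclic, and hence elementary amenable,
\item every $G_J$ contains $\SL_3(\Z)$, and hence a non-abelian free group.
\end{enumerate}
Thus neither amenability nor elementary amenability of a finitely generated, residually finite group is determined by its profinite completion.
\end{theorem}

The proof in \cite{KS} works with groups acting on rooted trees. Besides an analysis of rigid stabilizers, it needs the amenability of groups of bounded automata \cite{BKN} and a rigidity theorem for branch groups \cite{LN}. A later construction by the same authors \cite{Telescopes} pairs an amenable group with a group having property~$(\tau)$. There, amenability comes from the criterion of Juschenko, Nekrashevych and de la Salle \cite{JNS}. A recent construction of Fournier-Facio shows again that containing a non-abelian free group is not a profinite property, but it does not give the result on amenability \cite[Remark~5.5]{FF}.

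The proof below uses only textbook facts about alternating groups, $\SL_3(\Z)$ and amenable groups. We let an element $t$ rotate a sequence of longer and longer finite cycles, and we let a perfect group $B$ permute a sparse subset of each cycle. In a finite quotient of $\langle B,t\rangle$ some power $t^k$ with $k \geq 5$ becomes trivial. On all long cycles $t^k$ moves the sparse subset off itself. The part of $B$ that acts on these cycles therefore has abelian, hence trivial, image. Consequently the profinite completion does not depend on $B$. The choice $B \cong \Alt(5)$ gives $A$, and larger choices give the groups $G_J$.

Several ingredients are borrowed. Up to an inessential change, $A$ is one of the groups of B.~H.~Neumann \cite{Neumann}, and Lemmas~\ref{lem:sum} and~\ref{lem:amenable} are classical facts about them, which we reprove. The profinite completions of Neumann's groups were computed by Lubotzky, Pyber and Shalev \cite{LPS}. The closest relatives of our construction are due to Pyber \cite{Pyber} and Mimura \cite{Mimura}; see also \cite{KN}. Pyber used alternating groups to obtain continuum many groups with the same profinite completion, as well as pairs as above, but his groups are amenable. Mimura constructed a (locally finite)-by-cyclic group and a non-amenable overgroup that are dense in one compact group, which however is not their profinite completion. The plan of merging a perfect matrix group with an amenable group and proving a congruence subgroup property is taken from \cite{KS}. Killing a perfect group by means of a commuting conjugate is an old device, used for wreath products by Gruenberg \cite{Gruenberg} and for groups acting on trees in \cite{Segal,KS}. What we add is the observation that sparse supports make this device available for overgroups of Neumann's group.

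The particular groups built in \cite{KS} are also just-infinite branch groups. This is not part of the statement of \cite[Theorem~1.1]{KS}, and it does not hold for our groups, which have non-trivial finite normal subgroups.

Section~\ref{sec:construction} introduces the groups $\Gamma_B = \langle B,t\rangle$, and Section~\ref{sec:csp} determines their profinite completion. In Section~\ref{sec:matrix} we define the groups $G_J$ and count their isomorphism types. Section~\ref{sec:amenable} treats the amenability of $A$ and concludes the proof.

\section{Products of alternating groups and the groups $\Gamma_B$}\label{sec:construction}

We recall that the alternating group on $\{0,\dots,d-1\}$, where $d \geq 5$, is non-abelian simple and is generated by the $3$-cycles $(i,i+1,i+2)$ with $0 \leq i \leq d-3$.

\subsection{Neumann's group}
For $n \geq 2$ let $X_n = \Z/n^4\Z$, and put
\[
P = \prod_{n \geq 2} \Alt(X_n), \qquad W = P \rtimes \langle t \rangle,
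\]
where $t$ has infinite order and acts on each $\Alt(X_n)$ as conjugation by the rotation $x \mapsto x+1$. For $m \geq 1$ we split the product as $P = P_{\leq m} \times P_{>m}$, according to whether $n \leq m$ or $n > m$. Both factors are normal in $W$, and $P_{\leq m}$ is finite.

Let $a \in P$ be the element with the $3$-cycle $(0,1,2)$ in every coordinate. For $i \in \Z$, every coordinate of $a_i = t^i a t^{-i}$ is then $(i,i+1,i+2)$. We define
\[
A = \langle a,t \rangle \leq W.
\]

\begin{lemma}\label{lem:sum}
The group $A$ contains $P_{\leq m}$ for every $m \geq 1$.
\end{lemma}
\begin{proof}
The group $P_{\leq 1}$ is trivial. Let $m \geq 2$ and assume that $P_{\leq m-1} \leq A$. The sets $\{0,1,2\}$ and $\{m^4-2,m^4-1,m^4\}$ are disjoint in $X_n$ for $n > m$, and they share exactly one point in $X_m$. Two $3$-cycles that share exactly one point do not commute. So the commutator $[a,a_{m^4-2}]$ lies in $P_{\leq m}$ and has non-trivial $m$-th coordinate. Multiplying it by an element of $P_{\leq m-1}$, we see that $A \cap \Alt(X_m)$ is non-trivial. This intersection is normalized by the elements $a_i$, whose $m$-th coordinates generate the simple group $\Alt(X_m)$. Hence $\Alt(X_m) \leq A$.
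\end{proof}

\subsection{Adjoining a perfect group}
The sparse subsets mentioned in the introduction are
\[
Y_n = \{\, x \in X_n \mid x \equiv 0,1,2,3 \text{ or } 4 \pmod n \,\}.
\]

\begin{definition}
A subgroup $B \leq P$ is \emph{admissible} if it is perfect, it contains $a$, and for all $b \in B$ and $n \geq 2$ the $n$-th coordinate of $b$ fixes every point outside $Y_n$. In this case we write $\Gamma_B = \langle B,t \rangle$, so that $A \leq \Gamma_B \leq W$.
\end{definition}

\begin{example}\label{ex:C}
The group $C = \langle a_0,a_1,a_2 \rangle$ is a copy of $\Alt(5)$, acting on $\{0,\dots,4\}$ in every coordinate. It is admissible, and $\Gamma_C = A$.
\end{example}

\section{A congruence subgroup property}\label{sec:csp}

Since $t^{(m!)^4}$ centralizes $P_{\leq m}$, the group $W$ maps onto the finite group $P_{\leq m} \rtimes \Z/(m!)^4\Z$ with kernel
\[
W_m = \{\, g t^i \mid g \in P_{>m},\ i \in (m!)^4\Z \,\}.
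\]
These subgroups form a descending chain with trivial intersection. Thus $W$ and all of its subgroups are residually finite.

\begin{theorem}\label{thm:csp}
Let $B$ be admissible. Every normal subgroup $N$ of finite index in $\Gamma_B$ contains $\Gamma_B \cap W_m$ for some $m$.
\end{theorem}
\begin{proof}
Choose $k \geq 5$ with $t^k \in N$ and put $m = k+4$. Let $\pi \colon P \to P_{>m}$ be the projection. It is a homomorphism that commutes with conjugation by $t$. By Lemma~\ref{lem:sum} we have $\pi(B) \subseteq P_{\leq m}B \subseteq \Gamma_B$.

For $n > m$ the ten integers $0,\dots,4,k,\dots,k+4$ are distinct modulo $n$, so $Y_n$ and $Y_n + k$ are disjoint. Therefore $\pi(B)$ commutes with $t^k \pi(B) t^{-k}$. These two groups have the same image in $\Gamma_B/N$, so this image is abelian. It is also a quotient of the perfect group $B$. Hence it is trivial, that is, $\pi(B) \leq N$.

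Now let $g t^i \in \Gamma_B \cap W_m$, where $g \in P_{>m}$ and $i \in (m!)^4\Z$. As $k$ divides $i$, we have $t^i \in N$. The element $g$ lies in $\Gamma_B \cap P$, so it is a product of conjugates $t^j b t^{-j}$ with $b \in B$ and $j \in \Z$. Thus $g = \pi(g)$ is a product of conjugates $t^j \pi(b) t^{-j}$, all of which lie in $N$.
\end{proof}

\begin{corollary}\label{cor:completion}
For every admissible $B$, the inclusion $A \to \Gamma_B$ induces an isomorphism $\widehat{A} \to \widehat{\Gamma_B}$.
\end{corollary}
\begin{proof}
The group $A$ contains $t$ and $P_{\leq m}$, so it maps onto $W/W_m$. Hence both injections
\[
A/(A \cap W_m) \longrightarrow \Gamma_B/(\Gamma_B \cap W_m) \longrightarrow W/W_m
\]
are isomorphisms. By Theorem~\ref{thm:csp}, applied to $A = \Gamma_C$ and to $\Gamma_B$, the inverse limit over $m$ of the left-hand arrows is the natural map $\widehat{A} \to \widehat{\Gamma_B}$.
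\end{proof}

\section{Matrix groups and uncountably many isomorphism types}\label{sec:matrix}

Let $H = \SL_3(\Z)$. This group is generated by the elementary matrices $E_{ij}$, which satisfy $[E_{ij},E_{jk}] = E_{ik}$ for distinct $i,j,k$. So $H$ is perfect and is generated by $E_{12}$, $E_{23}$ and $E_{31}$. The matrices $E_{12}^2$ and $E_{21}^2$ generate a free group of rank two \cite{Sanov}.

The subset $nX_n \subseteq Y_n$ of multiples of $n$ has $n^3$ elements. Fix any bijection between $nX_n$ and $(\Z/n\Z)^3$. Use it to transfer the linear action of $H$ to $nX_n$, and let $H$ fix the other points of $X_n$. Since $H$ is perfect, it acts by even permutations. We obtain a non-trivial homomorphism $\rho_n \colon H \to \Alt(X_n)$, whose kernel consists of the matrices congruent to the identity modulo $n$.

\begin{definition}
Let $J \subseteq \{2,3,\dots\}$ be infinite. Let $\rho_J \colon H \to P$ be the homomorphism whose $n$-th coordinate is $\rho_n$ for $n \in J$ and is trivial for $n \notin J$. We define
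\[
G_J = \langle A, \rho_J(H) \rangle \leq W.
\]
\end{definition}

Note that $\rho_J$ is injective, because an integer matrix that is congruent to the identity modulo infinitely many $n$ is the identity. To tell the groups $G_J$ apart, a standard counting argument suffices.

\begin{proposition}\label{prop:uncountable}
The groups $G_J$ fall into $2^{\aleph_0}$ isomorphism classes.
\end{proposition}
\begin{proof}
Let $R_J$ be the kernel of the epimorphism from the free product $A * H$ onto $G_J$ that is given by the inclusion of $A$ and by $\rho_J$. By Lemma~\ref{lem:sum}, each $\Alt(X_n)$ is a subgroup of $A$. Since $\Alt(X_n)$ has trivial centre and $\rho_n$ is non-trivial, we have
\[
[\Alt(X_n),H] \leq R_J \quad \Longleftrightarrow \quad n \notin J.
\]
So the kernels $R_J$ are pairwise distinct. If $G_J$ is isomorphic to a given countable group $G$, then $R_J$ is the kernel of a homomorphism $A * H \to G$. There are only countably many such homomorphisms, as $A * H$ is finitely generated. Hence each isomorphism class accounts for only countably many of the $2^{\aleph_0}$ sets $J$.
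\end{proof}

\section{The amenable group and the main theorem}\label{sec:amenable}

Recall that finite groups and abelian groups are amenable, and that amenability is preserved by directed unions and extensions. The same holds, by definition, for elementary amenability.

\begin{lemma}\label{lem:amenable}
The group $A \cap P$ is locally finite and $A/(A \cap P) \cong \Z$. In particular, $A$ is elementary amenable.
\end{lemma}
\begin{proof}
We have $A = (A \cap P) \rtimes \langle t \rangle$, and $A \cap P$ is the ascending union of the groups $L_r = \langle a_{-r},\dots,a_r \rangle$ with $r \geq 0$. Given $r$, choose $m$ with $m^4 \geq 2r+3$. For every $n \geq m$ the integers $-r,\dots,r+2$ are distinct in $X_n$. Each element of $L_r$ permutes them in a way that does not depend on $n$, and it fixes the rest of $X_n$. So $L_r$ projects injectively to the finite group $P_{\leq m}$.
\end{proof}

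\begin{theorem}\label{thm:precise}
The groups $A \leq G_J$, where $J$ ranges over the infinite subsets of $\{2,3,\dots\}$, are residually finite and have the following properties.
\begin{enumerate}
\item The inclusion induces an isomorphism $\widehat{A} \to \widehat{G_J}$.
\item $A$ is (locally finite)-by-cyclic.
\item $G_J$ contains a copy of $\SL_3(\Z)$.
\item There are $2^{\aleph_0}$ pairwise non-isomorphic groups among the $G_J$.
\end{enumerate}
\end{theorem}
\begin{proof}
All of these groups lie in the residually finite group $W$. The group $B = \langle C,\rho_J(H) \rangle$ is perfect, being generated by two perfect subgroups. It contains $a$, and its $n$-th coordinates move only points of $Y_n$. So $B$ is admissible, and $\Gamma_B = G_J$ by Example~\ref{ex:C}. Thus (1) follows from Corollary~\ref{cor:completion}. Assertion (2) is Lemma~\ref{lem:amenable}, assertion (3) holds because $\rho_J$ is injective, and (4) is Proposition~\ref{prop:uncountable}.
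\end{proof}

Finally, $A$ is generated by $a$ and $t$, and $G_J$ is generated by these two elements together with $\rho_J(E_{12})$, $\rho_J(E_{23})$ and $\rho_J(E_{31})$. Choosing one set $J$ for each isomorphism class proves Theorem~\ref{thm:main}.

\end{document}
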